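\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Can a Real-Time Price Index Be Free of Chain Drift?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Official price indexes built from scanner data use a rolling window and cannot be revised. How to extend such an index without chain drift is an open question. We derive the smallest worst-case drift that any superlative rolling-window method can achieve. With translog preferences, drift can be removed if and only if the window is longer than the memory of demand. Existing splices of the GEKS index do not remove it, even when that memory is one month. The optimum is attained by comparing the last two months through older base months.
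\end{abstract}

\section{Introduction}

A statistical agency observes prices and quantities every month, and must publish an inflation figure that it will never revise. It could chain a superlative index, such as T\"ornqvist's or Fisher's, which is exact for a flexible family of static preferences \citep{diewert76}. But consumers stockpile during sales and adjust slowly to new prices, and the chained index then moves steadily away from the cost of living \citep{dehaan11}. This is chain drift. The usual remedy, due to \cite{ivancic11}, is to compute a transitive multilateral index on the last $W+1$ months and splice it onto the published series. Splicing breaks transitivity, so drift can return. \cite{diewert22} name the choice of the multilateral method and of its extension as the two unresolved issues in this area, and \cite{chessa19} asks how freedom from drift can be preserved as new data arrive. We answer these questions for superlative methods, taking the worst-case mean error per period as the criterion.

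\medskip
A small example conveys the solution. Let $y_t$ be the vector of log prices and $s_t$ the vector of expenditure shares. Preferences are Cobb--Douglas with weights $\alpha$, but purchases overreact to a price change for one month:
\begin{equation}\label{eq:toy}
s_t=\alpha-\theta\Delta y_t.
\end{equation}
The changes $\Delta y_t$ are i.i.d., bounded and centered, their coordinates sum to zero, and $\sigma^2=E|\Delta y_t|^2$. The log T\"ornqvist comparison of months $t-h$ and $t$ is
$$\tfrac12(s_{t-h}+s_t)\cdot(y_t-y_{t-h})=\alpha\cdot(y_t-y_{t-h})-\tfrac{\theta}{2}(\Delta y_{t-h}+\Delta y_t)\cdot(y_t-y_{t-h}).$$
The first term is true inflation. The second has mean $-\theta\sigma^2/2$ at every horizon $h\geq1$, and a chained index incurs this bias each month. Now measure inflation from $t-1$ to $t$ by comparing both months with a base month $t-h$ and subtracting. If $h\geq2$, the two biases cancel. The GEKS index averages such differences over $h=0,\dots,W$, so it keeps a fraction $2/(W+1)$ of the bias. We propose to reweight the base months, and call the result a \emph{lagged-base index}.

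\medskip
Our first result is negative. There are periodic data in which every window is exactly what a static consumer would generate under a nonzero inflation rate. On these data every superlative rolling-window method drifts, however nonlinear it is (Theorem \ref{thm:cycle}). We also compute the drift of every splice of GEKS (Theorem \ref{thm:splice}). In \eqref{eq:toy}, they all keep the same fraction $2/(W+1)$.

\medskip
Our main result gives the best that can be done. Suppose that shares deviate from those of a translog consumer, and that the cross-moment between a price change and the deviation at distance $h$ is at most $b_h$. Then the smallest worst-case drift is exactly $b_W$, and a lagged-base index attains it (Theorem \ref{thm:main}). Thus drift can be removed if and only if $W$ exceeds the memory of demand. For stationary data we need no model of preferences. We find the exact minimax drift under any symmetric convex restriction on the biases of bilateral comparisons (Theorem \ref{thm:convex}), and under no restriction on the dynamics (Theorem \ref{thm:marginal}). Lagged-base indexes are optimal in both cases.

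\subsection*{A 25-month window}

Agencies often use 25 months of data. In \eqref{eq:toy}, every splice then keeps 8\% of the drift of monthly chaining. If the overreaction instead halves each month, the standard splices keep 12 to 16\%. The lagged-base index with bases 7 to 12 months old needs only 13 months of data, and keeps 0\% and 0.5\% respectively. Section \ref{sec:application} gives the details.

\subsection*{Related literature}

After the movement splice of \cite{ivancic11} came the window splice \citep{krsinich16}, the half splice \citep{dehaan15}, the mean splice \citep{diewert22}, and splices on the published series \citep{chessa19}. They have been ranked mainly on real or simulated data \citep[see also][]{fox22}, and residual drift remains a concern \citep{kurtzon25}. The closest work is \cite{auer19,auer24}. He identifies stockpiling and delayed adjustment as two sources of drift, builds a utility model with both, and stress-tests rolling-window indexes in it. Our examples are stylized versions of these mechanisms. To our knowledge, there is no earlier lower bound on drift that covers all rolling-window methods, and no method has been proved optimal.

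\medskip
Impossibility results are known for transitive bilateral formulas \citep{funke79}, and \cite{zhang19} show that the multilateral formulas in use fail natural tests. These results do not quantify drift. Similarity linking \citep{diewert21} gives equal index values to identical months, but it searches the whole past and so is not a rolling-window method.

\medskip
Several of our ingredients are old. Comparison through a third observation underlies GEKS \citep{caves82}, and \cite{melser18} weights GEKS comparisons according to product matching. Cancelling a common bias across two horizons is the principle of two-scale volatility estimation \citep{zhang05}. The upper bound in Theorem \ref{thm:convex} is the separation argument of optimal recovery \citep{smolyak65,donoho94}. Our contributions are the choice of bases, and the economies showing that this choice cannot be improved.

\section{Set-up}

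\paragraph{Data.} There are $n$ goods and dates $t=0,1,\dots$ An observation $x_t=(p_t,q_t)$ consists of positive prices and quantities. Let $y_t=\log p_t$ and $s_{i,t}=p_{i,t}q_{i,t}/(p_t\cdot q_t)$. We fix $W\geq1$, and for $t\geq W$ we call $(x_{t-W},\dots,x_t)$ a \emph{window}. A 25-month window has $W=24$. We write $\one$ for a vector of ones and $\iota_i$ for the $i$th unit vector.

\paragraph{Bilateral indexes.} Throughout, $B$ is either the log T\"ornqvist index or the log Fisher index:
$$B(x_r,x_t)=\tfrac12(s_r+s_t)\cdot(y_t-y_r)\qquad\text{or}\qquad
B(x_r,x_t)=\tfrac12\log\frac{(p_t\cdot q_r)(p_t\cdot q_t)}{(p_r\cdot q_r)(p_r\cdot q_t)}.$$
Both satisfy $B(x,x')=-B(x',x)$. The associated unit cost functions are, respectively, the translog and the quadratic:
$$\log c(p)=\alpha_0+\alpha\cdot y+\tfrac12y'\Gamma y\qquad\text{and}\qquad c(p)=(p'Mp)^{1/2},$$
with $\Gamma$ and $M$ symmetric, $\alpha\cdot\one=1$ and $\Gamma\one=0$.

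A set of observations is \emph{static} if some $c$ in the associated family is positive, nondecreasing and concave on an open convex set containing their price vectors, and each $q_t$ is proportional to $\nabla c(p_t)$. \cite{diewert76} shows that static observations satisfy
\begin{equation}\label{eq:exact}
B(x_r,x_t)=\log c(p_t)-\log c(p_r).
\end{equation}

\paragraph{Methods.} A \emph{method} maps each data sequence, with any number of goods, to a sequence of log index values $(P_t)$ with $P_0=0$. It is \emph{real-time} if $P_t$ depends only on $x_0,\dots,x_t$.
\begin{hyp}\label{hyp:exact}
If every window is static, then $\Delta P_t=B(x_{t-1},x_t)$ for all $t\geq1$.
\end{hyp}
Every superlative rolling-window method satisfies Assumption \ref{hyp:exact}. By this we mean a real-time method with two properties. First, it reports the changes in \eqref{eq:exact} whenever the history to date is static. Second, for $t>W$, $\Delta P_t$ is a function of $t$, the current window, and the changes already published within that window.

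To verify the claim, suppose that all windows are static. For $t\leq W$ the history is static. For $t>W$, replace all observations before $t-W$ by $x_{t-W}$. The new history is static and has the same current window. By induction it has the same published changes in that window, so it yields the same $\Delta P_t$.

Assumption \ref{hyp:exact} itself imposes neither linearity nor continuity, and it allows revisions. Theorems \ref{thm:marginal} and \ref{thm:unique} use the following variant instead.
\begin{hyp}\label{hyp:two}
If no window has more than two distinct observations, then $\Delta P_t=B(x_{t-1},x_t)$ for all $t\geq1$.
\end{hyp}

\paragraph{Drift.} An \emph{economy} is a random data sequence together with a true unit cost function $c$, which need not generate the observed purchases. Let $C_t=\log c(p_t)-\log c(p_0)$. The \emph{drift} of a method is
$$\limsup_{T\to\infty}\,|E(P_T-C_T)|/T,$$
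taken to be infinite if the expectations do not exist. We call an economy \emph{stationary} if $(x_t)$ is stationary and stays in a compact set of observations. Then $C_t$ is bounded, so the drift does not depend on $c$. Finally, whenever it does not depend on $t$, let
\begin{equation}\label{eq:profile}
A_h=E\left[B(x_{t-h},x_t)-(C_t-C_{t-h})\right]
\end{equation}
be the bias of a comparison at horizon $h$. We have $A_0=0$ and $A_{-h}=-A_h$. In a stationary economy, $A_h=E\,B(x_0,x_h)$.

\section{Every superlative rolling-window method can drift.}

\paragraph{Windows that look static.} Our lower bounds rest on data that are static in each window but not over the whole history. The following lemma recognizes static windows.

\begin{lem}\label{lem:static}
Let $B$ be the T\"ornqvist index. Let $U$ and $V$ be $n\times W$ matrices with columns $U_t$ and $V_t$, and let $v\in\mathbb{R}^n$. Suppose that $U$ has rank $W$, $U'V$ is symmetric, $U'\one=V'\one=0$, and $v\cdot\one=0$. Then for all large $d$, and whatever $y_0$ is, the window defined by
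$$s_0=\one/n+v/d,\qquad \Delta y_t=dU_t,\qquad \Delta s_t=V_t/d\qquad(1\leq t\leq W)$$
has positive shares and is static.
\end{lem}
\textbf{Proof}\\
Let $U^+=(U'U)^{-1}U'$ and
$$N=VU^++(VU^+)'-(U^+)'U'VU^+.$$
Then $N$ is symmetric, $N\one=0$, and $NU=V$. Consider the translog function
$$\log c(p)=s_0\cdot(y-y_0)+\frac{1}{2d^2}(y-y_0)'N(y-y_0).$$
Its gradient in $y$ is $s(y)=s_0+N(y-y_0)/d^2$. Thus $s(y_t)=s_t$, which means that $q_t$ is proportional to $\nabla c(p_t)$.

Let $K=1+\sum_t|U_t|_\infty$. The set $\{p:|y-y_0|_\infty<Kd\}$ is an open box containing $p_0,\dots,p_W$. On it, $s(y)=\one/n+O(1/d)$ uniformly, so $c$ is increasing for large $d$. Moreover,
$$c(p)^{-1}\operatorname{diag}(p)\,\nabla^2c(p)\operatorname{diag}(p)=N/d^2+s(y)s(y)'-\operatorname{diag}(s(y)).$$
This symmetric matrix annihilates $\one$, and its restriction to $\one^\perp$ converges uniformly to $-I/n$. Hence $c$ is concave on the box for large $d$. \textbf{QED.}

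\begin{thm}\label{thm:cycle}
Let $H\geq W$, and let $\delta,A_1,\dots,A_H$ be real numbers with $A_h=h\delta$ for $h\leq W$. There is a data sequence with $2H+1$ goods and period $2H+1$ such that every window is static and $B(x_t,x_{t+h})=A_h$ for all $t$ and $1\leq h\leq H$. On this sequence, every method satisfying Assumption \ref{hyp:exact} reports $P_t=\delta t$.
\end{thm}
\textbf{Proof}\\
Let $n=2H+1$ and index goods by the integers modulo $n$. Let $\psi$ be the odd $n$-periodic function on the integers with $\psi(h)=A_h$ for $1\leq h\leq H$. It sums to zero over a period, and $\psi(h)=h\delta$ for $|h|\leq W$. In both constructions below, shifting time only relabels the goods. It is therefore enough to show that the first window is static.

\emph{T\"ornqvist index.} Put one good on sale at each date:
$$y_t=-d\,\iota_t,\qquad s_{i,t}=1/n+\psi(t-i)/d.$$
Then
$$B(x_r,x_t)=\tfrac d2(s_r+s_t)\cdot(\iota_r-\iota_t)=\tfrac12\left[\psi(t-r)-\psi(r-t)\right]=\psi(t-r).$$
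The first window has the form in Lemma \ref{lem:static}, with $v_i=\psi(-i)$, $U_t=\iota_{t-1}-\iota_t$, and $V_{i,t}=\psi(t-i)-\psi(t-1-i)$. For $0\leq i\leq W$ and $1\leq t\leq W$ we have $V_{i,t}=\delta$. Hence $U'V=0$, and the window is static for large $d$.

\emph{Fisher index.} Let $g(j)=1/2$ if $n$ divides $j$, and $g(j)=e^{-\psi(j)}$ otherwise. Set
$$p_t=\one+d\,\iota_t,\qquad q_{i,t}=g(t-i)-\frac{1}{n+d}\sum_{j=1}^ng(j),$$
with $d$ large enough for quantities to be positive. Then $p_r\cdot q_t=d\,g(t-r)$, so
$$B(x_r,x_t)=\tfrac12\log\frac{g(r-t)}{g(t-r)}=\psi(t-r).$$
Let $\Pi$ and $Q$ have columns $e^{-\delta t}p_t$ and $e^{\delta t}q_t/d$, for $0\leq t\leq W$. Then $J:=Q'\Pi=\one\one'-I/2$ is symmetric and invertible, with exactly one positive eigenvalue. The matrix $M=QJ^{-1}Q'$ is symmetric, has at most one positive eigenvalue, and satisfies $M\Pi=Q$.

The open convex set $\{p>0:Mp>0\}$ therefore contains $p_0,\dots,p_W$. On it, $c(p)=(p'Mp)^{1/2}$ is positive and increasing, and $\nabla c(p_t)$ is proportional to $q_t$. For any vector $z$, let $w=z-(p'Mz/p'Mp)\,p$. Then $z'\nabla^2c(p)z=w'Mw/c(p)$ and $w'Mp=0$. If $w'Mw$ were positive, $M$ would be positive definite on the plane spanned by $p$ and $w$, which is impossible. So $c$ is concave, and the window is static.

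In both cases, Assumption \ref{hyp:exact} gives $\Delta P_t=\psi(1)=\delta$. \textbf{QED.}

\medskip
With $H=W$, prices and quantities repeat exactly every $2W+1$ periods, while the index moves at any prescribed rate.

\paragraph{The drift of the splices in use.} The GEKS level of date $r$ in the window ending at $t$ is
$$G_t(r)=\frac1{W+1}\sum_{u=t-W}^tB(x_u,x_r).$$
One publishes $P_t=G_W(t)-G_W(0)$ for $t\leq W$. Given nonnegative weights $\lambda_1,\dots,\lambda_W$ summing to one, later values are obtained by splicing either on the previous window,
\begin{equation}\label{eq:splice1}
\Delta P_t=\sum_{j=1}^W\lambda_j\left\{[G_t(t)-G_t(t-j)]-[G_{t-1}(t-1)-G_{t-1}(t-j)]\right\},
\end{equation}
or on the published series,
\begin{equation}\label{eq:splice2}
P_t=\sum_{j=1}^W\lambda_j\left\{P_{t-j}+G_t(t)-G_t(t-j)\right\}.
\end{equation}
The movement, half and window splices put all the weight on $j=1$, $j=W/2$ and $j=W$. The mean splice uses equal weights. All of them satisfy Assumptions \ref{hyp:exact} and \ref{hyp:two}, because $B$ is transitive on the windows that those assumptions concern.

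\begin{thm}\label{thm:splice}
If the biases in \eqref{eq:profile} exist and do not depend on $t$, then
$$\lim_{T\to\infty}\frac{E(P_T-C_T)}{T}=\frac{1}{W+1}\sum_{h=1}^W\omega_h\left(A_h+A_{W+1-h}\right),$$
where $\omega_h=\lambda_h$ for \eqref{eq:splice1} and $\omega_h=\sum_{j\geq h}\lambda_j/\sum_jj\lambda_j$ for \eqref{eq:splice2}. In particular, if $A_1=\dots=A_W$, the limit is $2A_1/(W+1)$ for every splice.
\end{thm}
\textbf{Proof}\\
As an estimate of $\Delta C_{t-h+1}$, the difference $G_t(t-h+1)-G_t(t-h)$ has mean error
$$\gamma_h:=\frac1{W+1}\sum_{l=0}^W\left(A_{l-h+1}-A_{l-h}\right)=\frac{A_{W+1-h}+A_h}{W+1}.$$
So $G_t(t)-G_t(t-j)$ has mean error $\gamma_1+\dots+\gamma_j$, and the $j$th term in braces in \eqref{eq:splice1} has mean error $\gamma_j$. This proves the formula for \eqref{eq:splice1}.

For \eqref{eq:splice2}, let $\eta_t=E(P_t-C_t)$ and $\bar\gamma=\sum_h\omega_h\gamma_h$. Then $\eta_t=\sum_j\lambda_j(\eta_{t-j}+\gamma_1+\dots+\gamma_j)$, which can be rewritten as
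$$\eta_t-t\bar\gamma=\sum_j\lambda_j\left[\eta_{t-j}-(t-j)\bar\gamma\right].$$
Hence $\eta_t-t\bar\gamma$ is bounded. The last claim follows because $\sum_h\omega_h=1$ in both cases. \textbf{QED.}

\section{Lagged-base indexes}

\subsection{Definition}

Let $k_1,\dots,k_W$ be real numbers summing to one, and set $x_t=x_0$ for $t<0$. The lagged-base index with weights $k$ is
\begin{equation}\label{eq:lb}
\Delta P_t=\sum_{h=1}^Wk_h\left[B(x_{t-h},x_t)-B(x_{t-h},x_{t-1})\right].
\end{equation}
It is real-time and uses only the current window. When $B$ is transitive on the window, each bracket equals $B(x_{t-1},x_t)$. The index is therefore superlative and satisfies Assumptions \ref{hyp:exact} and \ref{hyp:two}. When the biases in \eqref{eq:profile} do not depend on $t$, its mean error per period is
\begin{equation}\label{eq:lbdrift}
\sum_{h=1}^Wk_h(A_h-A_{h-1}).
\end{equation}

\subsection{Price changes that may be permanent}

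In this subsection, $B$ is the T\"ornqvist index. Fix numbers $b_1\geq b_2\geq\dots\geq0$.
\begin{hyp}\label{hyp:memory}
The true cost function is translog, $\log c(p)=f(y)$, and $s_t=\nabla f(y_t)+e_t$. The vectors $e_t$ and $\Delta y_t$ are uniformly bounded. For all $t,h\geq1$,
$$|E(e_{t+h-1}\cdot\Delta y_t)|\leq b_h,\qquad\text{and}\qquad|E(e_{t-h}\cdot\Delta y_t)|\leq b_h\ \text{ if }t\geq h.$$
\end{hyp}
The deviation $e_t$ may reflect inventories, habits or anticipations. Dates $t+h-1$ and $t-h$ are the $h$th observations after and before the price change $\Delta y_t$. Stationarity is not required. We say that demand has \emph{memory} $m$ if $b_h>0$ for $h\leq m$ and $b_h=0$ for $h>m$. In \eqref{eq:toy}, $m=1$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Under Assumption \ref{hyp:memory}, the lagged-base index satisfies
$$|E(P_T-C_T)|\leq T\sum_{h=1}^W|k_h|b_h+O(1).$$
\item There is an economy with $4W$ goods that satisfies Assumption \ref{hyp:memory}, in which $C_t=0$ and every method satisfying Assumption \ref{hyp:exact} reports $P_t=b_Wt$.
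\item Among methods satisfying Assumption \ref{hyp:exact}, the smallest worst-case drift under Assumption \ref{hyp:memory} is $b_W$. If demand has memory $m$, it is zero if and only if $W>m$.
\end{enumerate}
\end{thm}
\textbf{Proof}\\
Since $f$ is quadratic, the trapezoid rule is exact for it, and
$$B(x_{t-h},x_t)-(C_t-C_{t-h})=\tfrac12(e_{t-h}+e_t)\cdot\sum_{u=t-h+1}^t\Delta y_u.$$
For $h\leq W$, let $R_h(T)$ be the sum of this expression over $h\leq t\leq T$, with $R_0(T)=0$. A given $\Delta y_u$ appears for $t=u,\dots,u+h-1$, and all terms are bounded. Therefore
$$R_h(T)=\tfrac12\sum_{u=W}^T\Delta y_u\cdot\sum_{j=-h}^{h-1}e_{u+j}+O(1).$$
By \eqref{eq:lb}, $P_T-C_T=\sum_hk_h[R_h(T)-R_{h-1}(T)]+O(1)$. Hence
\begin{equation}\label{eq:identity}
P_T-C_T=\sum_{u=W}^T\sum_{h=1}^Wk_h\,\frac{e_{u-h}+e_{u+h-1}}{2}\cdot\Delta y_u+O(1),
\end{equation}
where the remainder is bounded by a constant. Taking expectations gives Point 1.

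For Point 2, let $n=4W$ and $w_j=\iota_{2j+1}-\iota_{2j+2}$ for $0\leq j<2W$. Let $(\eps_t)_{t\in\mathbb{Z}}$ be independent fair signs, and $z_t=\eps_tw_{t\bmod 2W}$. Then
\begin{equation}\label{eq:orth}
z_t\cdot z_t=2,\qquad z_t\cdot z_u=0\ \text{ if }0<|t-u|<2W,\qquad E(z_t\cdot z_u)=0\ \text{ if }t\neq u.
\end{equation}
Take $f(y)=\one\cdot y/n$, $y_0=0$, and
$$\Delta y_t=d\,z_t,\qquad e_t=\frac{b_W}{2d}\sum_{u=t-W+1}^{t+W}z_u,\qquad s_t=\one/n+e_t.$$
As $z_t\cdot\one=0$, shares sum to one and $C_t=0$. By \eqref{eq:orth}, the two expectations in Assumption \ref{hyp:memory} equal $b_W\leq b_h$ when $h\leq W$, and zero when $h>W$. So that assumption holds.

Each window has the form in Lemma \ref{lem:static}, with columns $U_t=z_t$ and $V_t=\frac{b_W}{2}(z_{t+W}-z_{t-W})$, where $t$ runs over $W$ consecutive dates. The columns of $U$ are nonzero and orthogonal. For any two such dates $t$ and $u$ we have $0<|t\pm W-u|<2W$, so $U'V=0$. Only finitely many triples $(U,V,v)$ can occur, and they do not depend on $d$. Thus one large $d$ makes every window static, for every realization of the signs. Assumption \ref{hyp:exact} and \eqref{eq:orth} then give
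$$\Delta P_t=\tfrac12(e_{t-1}+e_t)\cdot d\,z_t=b_W.$$
This proves Point 2. Point 3 follows from Point 2 and from Point 1 with all the weight on $h=W$. \textbf{QED.}

\paragraph{Which bases to use.} If demand has memory $m<W$, any weights supported on $h>m$ keep the mean error of the index \emph{level} bounded forever. The agency only needs an upper bound on $m$. Equal weights on twelve consecutive such lags also handle seasonality. Indeed, a 12-periodic component of $e_t$ that sums to zero over the year then cancels in \eqref{eq:identity}.

\paragraph{What the lower bound relies on.} In Point 2, log prices are centered random walks, so $|y_t|/t\to0$. Long-run inflation is then zero for any preferences. Anticipation is not needed for the threshold $W>m$. If the sum defining $e_t$ stops at $u=t$, the same proof applies with $U'V=b_WI$ and gives a drift of $b_W/2$. Large price changes are not needed either. For fixed $d$, the proof of Lemma \ref{lem:static} applies once $V$ and $v$ are small enough, so one can replace $b_W$ in the construction by a smaller positive number.

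\subsection{Stationary prices}

We now drop the translog model, and let $B$ be either index. Suppose that the agency knows that $(A_1,\dots,A_H)$ lies in a set $\mathcal{A}\subset\mathbb{R}^H$, with $H\geq W$.

\begin{thm}\label{thm:convex}
Let $\mathcal{A}$ be nonempty, bounded, convex, and symmetric about zero. Among methods satisfying Assumption \ref{hyp:exact}, the smallest worst-case drift over stationary economies with biases in $\mathcal{A}$ is
$$\delta^*=\sup\left\{\delta:\text{ some }A\in\mathcal{A}\text{ has }A_h=h\delta\text{ for all }h\leq W\right\}.$$
It is attained by a lagged-base index.
\end{thm}
\textbf{Proof}\\
Take $\delta$ and $A$ as in the supremum, and start the sequence of Theorem \ref{thm:cycle} at a uniformly random phase. This economy is stationary and has biases $A$. Every method satisfying Assumption \ref{hyp:exact} has drift $|\delta|$ in it, which gives the lower bound.

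For the upper bound, let $\mathcal{K}\subset\mathbb{R}^W$ be the image of $\mathcal{A}$ under $A\mapsto(A_h-A_{h-1})_{h\leq W}$, and let $L$ be its linear span. Then $\delta^*=\sup\{\delta:\delta\one\in\mathcal{K}\}$. By \eqref{eq:lbdrift}, we need $k$ with $k\cdot\one=1$ and $|k\cdot a|\leq\delta^*$ for all $a\in\mathcal{K}$. If $\one\notin L$, take $k$ orthogonal to $L$ with $k\cdot\one=1$. If $\one\in L$, the gauge $\|\cdot\|$ of $\mathcal{K}$ is a norm on $L$, and $\|\one\|=1/\delta^*$. The linear functional $\beta\one\mapsto\beta$ thus has norm $\delta^*$. By the Hahn--Banach theorem it extends to $L$ with the same norm. Any further linear extension to $\mathbb{R}^W$ gives $k$. \textbf{QED.}

\medskip
For example, if all that is known is $|A_h|\leq\beta_h$ for a nonincreasing sequence $\beta_h$, then $\delta^*=\beta_W/W$. This value is attained by the equal weights $k_h=1/W$, for which \eqref{eq:lbdrift} equals $A_W/W$. Call that index $\bar P$. It differs from GEKS with the movement splice in one respect: it counts the direct comparison $B(x_{t-1},x_t)$ once rather than twice.

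\subsection{No restriction on the dynamics}

The index $\bar P$ is also optimal when nothing is known about serial dependence. For a compactly supported distribution $\nu$ of observations, let $\mu(\nu)$ be the supremum of $E\,B(X,X')$ over all pairs $(X,X')$ whose two marginals are $\nu$.

\begin{thm}\label{thm:marginal}
Among methods satisfying Assumption \ref{hyp:two}, the smallest worst-case drift over stationary economies with marginal distribution $\nu$ is $\mu(\nu)/W$. The index $\bar P$ attains it for every $\nu$.
\end{thm}
\textbf{Proof}\\
The drift of $\bar P$ is $|E\,B(x_0,x_W)|/W$. This is at most $\mu(\nu)/W$, because $B$ is antisymmetric.

Conversely, take any pair $(X,X')$ with marginals $\nu$. Let $(Z_j)$ be a stationary Markov chain such that $(Z_0,Z_1)$ has the law of $(X,X')$. Let $\tau$ be independent of it and uniform on $\{0,\dots,W-1\}$, and set $x_t=Z_{\lfloor(t+\tau)/W\rfloor}$. This economy is stationary with marginal $\nu$, and no window has more than two distinct observations. Assumption \ref{hyp:two} gives $E(\Delta P_t)=E\,B(X,X')/W$. \textbf{QED.}

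\medskip
A window of $W+1$ months thus divides the worst-case drift of monthly chaining by exactly $W$, for any number of goods. Theorem \ref{thm:unique} in the Appendix adds a uniqueness property. Among methods whose monthly change is a fixed function of the window, $\bar P$ is the only one, up to a bounded term, that never drifts when the data are independent across gaps of $W$ months.

\section{Application to a 25-month window}\label{sec:application}

\paragraph{Four economies.} We evaluate Theorem \ref{thm:splice} and \eqref{eq:lbdrift} in four cases.
\begin{enumerate}
\item One-month sales arrive i.i.d.\ and affect purchases in that month and the next. Then $x_0$ and $x_h$ are i.i.d.\ for $h\geq2$, so $A_h=0$ for $h\geq2$.
\item The data are 12-periodic, with a uniformly random starting month. Then $A_h$ is odd and 12-periodic in $h$.
\item Shares follow \eqref{eq:toy}. Then $A_h=A_1$ for all $h\geq1$.
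\item Shares follow $s_t=\alpha-\theta\sum_{j\geq0}2^{-j}\Delta y_{t-j}$, with prices as in \eqref{eq:toy}. Then $A_h=(2-2^{1-h})A_1$.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Drift as a percentage of the drift of monthly chaining}\label{tab}
\begin{tabular}{lcccc}
\hline
 & (1) & (2) & (3) & (4)\\\hline
GEKS, movement or window splice & 4.0 & 4.0 & 8.0 & 12.0\\
GEKS, half splice & 0 & 4.0 & 8.0 & 16.0\\
GEKS, mean splice & 0.3 & 0 & 8.0 & 15.3\\
GEKS, window, half or mean splice on published series & 0.3 & 0 & 8.0 & 15.3\\
Lagged-base, equal weights on lags 1--24 & 0 & 0 & 4.2 & 8.3\\
Lagged-base, equal weights on lags 7--12 & 0 & 0 & 0 & 0.5\\
Lagged-base, equal weights on lags 13--24 & 0 & 0 & 0 & 0.004\\\hline
\end{tabular}

\smallskip
{\footnotesize GEKS uses $W=24$. Entries are computed from the formulas, assuming $A_1\neq0$. Zeros are exact.}
\end{table}

\paragraph{Results.} In Table \ref{tab}, the half and mean splices each remove one kind of transitory drift, and no splice handles permanent price changes. The third and fourth rows coincide in every economy covered by Theorem \ref{thm:splice}, because all four of these methods have $\omega_h+\omega_{W+1-h}=2/W$. The index with lags 7 to 12 does at least as well as every listed splice in every column, with about half the window.

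\paragraph{Limitations.} Our criterion is the mean error, and the centered terms in \eqref{eq:identity} can still accumulate like a random walk. The threshold in Theorem \ref{thm:main} is proved for translog preferences. We have also held the set of goods fixed. Formula \eqref{eq:lbdrift} remains valid when $B$ is a matched-model or imputed index, but product turnover then affects the $A_h$. Without imputation, a new good enters \eqref{eq:lb} only once it is as old as the youngest base. This favors the youngest bases that exceed the memory of demand.

\section{Conclusion}

No superlative rolling-window index is free of chain drift on all data. When the window outlasts the memory of demand, comparing the last two months through older base months removes the drift. When it does not, the same construction achieves the smallest worst-case drift possible.

\begin{thebibliography}{99}

\bibitem[Caves et~al.(1982)]{caves82}
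Caves, D.~W., L.~R. Christensen, and W.~E. Diewert (1982). Multilateral comparisons of output, input, and productivity using superlative index numbers. \emph{Economic Journal} 92, 73--86.

\bibitem[Chessa(2019)]{chessa19}
Chessa, A.~G. (2019). A comparison of index extension methods for multilateral methods. Ottawa Group meeting, Rio de Janeiro.

\bibitem[de~Haan(2015)]{dehaan15}
de~Haan, J. (2015). Rolling year time dummy indexes and the choice of splicing method. Ottawa Group meeting, Tokyo.

\bibitem[de~Haan and van~der Grient(2011)]{dehaan11}
de~Haan, J. and H.~A. van~der Grient (2011). Eliminating chain drift in price indexes based on scanner data. \emph{Journal of Econometrics} 161, 36--46.

\bibitem[Diewert(1976)]{diewert76}
Diewert, W.~E. (1976). Exact and superlative index numbers. \emph{Journal of Econometrics} 4, 115--145.

\bibitem[Diewert(2021)]{diewert21}
Diewert, W.~E. (2021). Scanner data, elementary price indexes and the chain drift problem. Discussion Paper 20-07 (revised), Vancouver School of Economics.

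\bibitem[Diewert and Fox(2022)]{diewert22}
Diewert, W.~E. and K.~J. Fox (2022). Substitution bias in multilateral methods for CPI construction. \emph{Journal of Business \& Economic Statistics} 40, 355--369.

\bibitem[Donoho(1994)]{donoho94}
Donoho, D.~L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics} 22, 238--270.

\bibitem[Fox et~al.(2022)]{fox22}
Fox, K.~J., P.~Levell, and M.~O'Connell (2022). Multilateral index number methods for consumer price statistics. ESCoE Discussion Paper 2022-08.

\bibitem[Funke et~al.(1979)]{funke79}
Funke, H., G.~Hacker, and J.~Voeller (1979). Fisher's circular test reconsidered. \emph{Schweizerische Zeitschrift f\"ur Volkswirtschaft und Statistik} 115, 677--688.

\bibitem[Hoeffding(1948)]{hoeffding48}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics} 19, 293--325.

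\bibitem[Ivancic et~al.(2011)]{ivancic11}
Ivancic, L., W.~E. Diewert, and K.~J. Fox (2011). Scanner data, time aggregation and the construction of price indexes. \emph{Journal of Econometrics} 161, 24--35.

\bibitem[Krsinich(2016)]{krsinich16}
Krsinich, F. (2016). The FEWS index: Fixed effects with a window splice. \emph{Journal of Official Statistics} 32, 375--404.

\bibitem[Kurtzon(2025)]{kurtzon25}
Kurtzon, G. (2025). Combining hedonic with multilateral indexes for turnover and chain drift in transactions data consumer price indexes. BLS Working Paper 587.

\bibitem[Melser(2018)]{melser18}
Melser, D. (2018). Scanner data price indexes: Addressing some unresolved issues. \emph{Journal of Business \& Economic Statistics} 36, 516--522.

\bibitem[Smolyak(1965)]{smolyak65}
Smolyak, S.~A. (1965). \emph{On optimal recovery of functions and functionals of them} (in Russian). Candidate dissertation, Moscow State University.

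\bibitem[von~Auer(2019)]{auer19}
von~Auer, L. (2019). The nature of chain drift. Ottawa Group meeting, Rio de Janeiro.

\bibitem[von~Auer(2024)]{auer24}
von~Auer, L. (2024). Inflation measurement in the presence of stockpiling and smoothing of consumption. Research Papers in Economics 2/24, Universit\"at Trier.

\bibitem[Zhang et~al.(2005)]{zhang05}
Zhang, L., P.~A. Mykland, and Y.~A\"it-Sahalia (2005). A tale of two time scales: Determining integrated volatility with noisy high-frequency data. \emph{Journal of the American Statistical Association} 100, 1394--1411.

\bibitem[Zhang et~al.(2019)]{zhang19}
Zhang, L.-C., I.~Johansen, and R.~Nygaard (2019). Tests for price indices in a dynamic item universe. \emph{Journal of Official Statistics} 35, 683--697.

\end{thebibliography}

\appendix
\section{Appendix: the equal-weight index is essentially unique.}

Say that an economy has \emph{short memory} if the $x_t$ have a common distribution with finite support and, for every $t$, $(x_u)_{u\leq t}$ is independent of $(x_u)_{u\geq t+W}$.

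\begin{thm}\label{thm:unique}
Consider a real-time method that satisfies Assumption \ref{hyp:two} and has $\Delta P_t=\ell(x_{t-W},\dots,x_t)$ for $t\geq W$, where $\ell$ is any function. Its drift is zero in every short-memory economy if and only if, for every finite set $F$ of observations, $P_t-\bar P_t$ is bounded uniformly over $t$ and over sequences with values in $F$.
\end{thm}
\textbf{Proof}\\
Fix $F$. All $O(1)$ terms below are uniform over sequences in $F$. Summing \eqref{eq:lb} with equal weights, the comparisons at horizons below $W$ telescope, and
\begin{equation}\label{eq:pbar}
\bar P_T=\frac1W\sum_{t=0}^{T}B(x_t,x_{t+W})+O(1).
\end{equation}
Under short memory, $x_t$ and $x_{t+W}$ are i.i.d., so each term has mean zero. This proves sufficiency. We prove necessity in three steps.

\medskip\noindent\textbf{Step 1: decomposing $\ell$.} Under the uniform distribution on $F^{W+1}$, the decomposition of \cite{hoeffding48} writes $\ell=\sum_{S\subset\{0,\dots,W\}}\ell_S$. Here $\ell_S$ depends only on the coordinates in $S$ and averages to zero in each of them. Two functions with this property for different sets of coordinates are orthogonal.

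For $S$ containing $0$, let $g_S$ be the sum of the functions $\ell_{S+j}$ over the translates $S+j\subset\{0,\dots,W\}$, each viewed as a function of $|S|$ ordered arguments. Writing $x_{t+S}=(x_{t+i})_{i\in S}$,
\begin{equation}\label{eq:hoeff}
P_T=T\ell_\emptyset+\sum_{t=0}^T\sum_{S\ni0}g_S(x_{t+S})+O(1).
\end{equation}
The drift is zero when the $x_t$ are i.i.d.\ uniform on $F$, so $\ell_\emptyset=0$.

\medskip\noindent\textbf{Step 2: $g_S=0$ unless $S=\{0\}$ or $S=\{0,W\}$.} Fix any other $S$ containing $0$. Cut time into blocks of $W+1$ dates, drawn independently. Give the block starting at $a$ the density $1+\eps g_S(x_{a+S})$ with respect to the uniform distribution, where $\eps>0$ is small enough for it to be positive.

This economy has short memory. Each $x_t$ is uniform, because $|S|\geq2$. Next, integrate out the dates strictly between $t$ and $t+W$. If $a+S$ meets these dates, its density factor becomes one. Otherwise $a+S$ lies entirely on one side, because consecutive elements of $S$ differ by less than $W$. So the joint density of the two sides factorizes.

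Now consider a term $g_{S'}(x_{t+S'})$ of \eqref{eq:hoeff}. It involves at most two adjacent blocks. Expand the product of their densities. The term of order $\eps^2$ involves two dates $W+1$ apart, so it is orthogonal to $g_{S'}(x_{t+S'})$. By orthogonality again, the expectation is zero unless $S'=S$ and $t$ starts a block. In that case it is $\eps\|g_S\|^2$, where the norm is that of $L^2$ under the uniform distribution. The drift is therefore $\eps\|g_S\|^2/(W+1)$, and so $g_S=0$.

\medskip\noindent\textbf{Step 3: identifying what remains.} Let $\phi(x,x')=g_{\{0\}}(x)+g_{\{0,W\}}(x,x')$. By Steps 1 and 2,
\begin{equation}\label{eq:phi}
P_T=\sum_{t=0}^T\phi(x_t,x_{t+W})+O(1).
\end{equation}
Take any sequence $(z_j)$ in $F$ and repeat each of its terms $W$ times. Applied to the resulting data, Assumption \ref{hyp:two} and \eqref{eq:phi} give
$$\sum_{j=0}^{J}B(z_j,z_{j+1})=W\sum_{j=0}^{J}\phi(z_j,z_{j+1})+O(1),$$
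uniformly in $J$ and $(z_j)$. For an arbitrary sequence $(x_t)$ in $F$, apply this to $z_j=x_{r+jW}$ for each $r=0,\dots,W-1$, and add the results. Comparing \eqref{eq:pbar} with \eqref{eq:phi} yields $P_T=\bar P_T+O(1)$. \textbf{QED.}

\end{document}
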